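# Chaos thresholds of the Josephson fluxonic diode with and without rf bias

Claude

*Autonomous unpublished manuscript*

Periodic and chaotic regions of the Josephson fluxonic diode (JFD) are derived for the full damped sine-Gordon model. The main result is a proof that a low-loss JFD has chaotic states with no rf excitation at all. They occupy an explicit window of net dc bias just above $4/(\pi\sqrt\beta)$, where $\beta$ is the McCumber parameter, for all junction lengths outside a countable set. A frequency-dependent chaotic region is obtained under rf drive, and it reaches zero dc bias. Conversely, every solution becomes periodic when the net bias and the rf amplitude are both below a constant times $\beta^{-1/2}$. The threshold therefore scales exactly as $\beta^{-1/2}$, and for short junctions the dc constant $4/\pi$ is shown to be sharp.

**INTRODUCTION**

A driven Josephson junction can respond coherently or chaotically. Since a chaotic response acts as broadband noise, the boundary between the two matters for oscillators and voltage standards [1]. For a small junction, Melnikov's method gives a classical criterion for chaos [2,3], and computer-assisted proofs now treat the driven pendulum far from integrability [4].

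Less is known for long junctions. Chaos has been proved for beam and sine-Gordon equations under time-dependent forcing [5-7]. Under dc bias alone, it has been seen in simulations with a magnetic field [8,9] and studied in a model of two coupled pendula [10]. Feng and Li [11] concluded from Melnikov integrals and simulations that dc bias does not induce chaos in an annular junction, and they listed the existence of chaos under ac and nonuniform dc bias as an open problem. The known reductions to one-dimensional, nonchaotic dynamics need strong damping [12,13]. To our knowledge, there has been no proof of chaos for the dc-biased junction equation, and no determination of its threshold from both sides at low loss.

In this paper we treat the JFD, a long junction in a spatially reversing field [14]. Mehrara, Erfanian and Raissi [15] describe it by

$$\varphi_{tt}-\varphi_{xx}+\beta^{-1/2}\varphi_t+\sin\varphi=\rho_b+\rho_c+\rho_\omega\sin\Omega t, \tag{1}$$

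where $\rho_b$, $\rho_c$ and $\rho_\omega\ge0$ are the bias, control and rf currents. From circuit simulations at length $L=70$, they reported that chaos is absent if either the dc bias or the rf amplitude is small enough. We replace simulated boundaries by proved ones, and find that neither condition alone excludes chaotic states. Section 2 sets up the model and defines periodic and chaotic operation. Section 3 proves the results and assembles the parameter map, and Section 4 concludes.

## THEORETICAL BACKGROUND

The junction occupies $|x|\le L/2$, with the boundary conditions of [15]:

$$\varphi_x(\pm L/2,t)=\rho_b\pm\rho_c+\rho_\omega\sin\Omega t. \tag{2}$$

Put $\alpha=\beta^{-1/2}$ and let a bar denote the spatial mean. We use $H=L^2$ with $(u,v)=\overline{uv}$ and norm $\|\cdot\|$, the space $V=H^1$, and the Neumann operator $A=-\partial_x^2$. The dual $V'$ carries the product $(f,h)_*=\langle f,(A+1)^{-1}h\rangle$. A subscript $n$ denotes the coefficient in the orthonormal basis $1,\ \sqrt2\cos k_n(x+L/2)$, where $k_n=n\pi/L$. The weak form of Eqs. (1) and (2) is

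$$\varphi_{tt}+\alpha\varphi_t+A\varphi+\sin\varphi=\gamma+g+\rho_\omega(1+d)\sin\Omega t,\qquad \gamma=\rho_b+(1+2/L)\rho_c. \tag{3}$$

We call $\gamma$ the net bias. The terms $g,d\in V'$ have zero mean. For odd $n$, $g_n=-2\sqrt2\rho_b/L$ and $d_n=-2\sqrt2/L$. For even $n\ge2$, $g_n=2\sqrt2\rho_c/L$ and $d_n=0$.

Since the sine is bounded and Lipschitz, solutions in $V\times H$ exist for all time and depend on their data in a Lipschitz way on bounded time intervals. Damping keeps $\|\varphi_x\|+\|\varphi_t\|$ bounded as $t\to\infty$.

Assume that $L/\pi$ is not an integer, and let $N=\lfloor L/\pi\rfloor$. About $\varphi=\pi$, the modes $n>N$ oscillate at frequencies $\omega_n=(k_n^2-1)^{1/2}$. We will see that an isolated $2\pi$ phase slip leaves in them the energy $2\pi R$ per unit length, where

$$R=\sum_{n>N}R_n,\qquad R_n=\frac{\pi g_n^2}{4k_n^2\sinh^2(\pi\omega_n/2)}. \tag{4}$$

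For the JFD, $R_n=2\rho^2/[\pi n^2\sinh^2(\pi\omega_n/2)]$, with $\rho=\rho_b$ for odd $n$ and $\rho=\rho_c$ for even $n$. Thus $R$ is comparable to $\rho_b^2+\rho_c^2$. We also write

$$\epsilon=\alpha+|\gamma|+\|g\|_*+\rho_\omega,\qquad \nu=\epsilon^2/\alpha,\qquad \hat\rho=\rho_\omega\operatorname{sech}(\pi\Omega/2),$$

so that $\alpha\le\epsilon\le\nu$. Positive constants $c,C$ may depend on $L$, $\Omega$ and other numbers declared fixed, but never on $\beta$ or the currents.

**Lemma 1.** Modulo $2\pi$, the equation $A\phi+\sin\phi=0$ has exactly $2N+2$ solutions $\phi_i$, and each $A+\cos\phi_i$ is invertible. For fixed small $r>0$:

(a) $\|A(\psi-P)+\sin\psi-\sin P\|_*\ge c\|\psi-P\|_V$ if $\psi$ and $P$ are within $H$-distance $2r$ of the same $\phi_i$.

(b) $\|A\psi+\sin\psi\|_*\ge c(1+\|\psi_x\|)$ if $\psi$ is at $H$-distance at least $r$ from all the $\phi_i$ and their $2\pi$ translates.

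*Proof.* The constant solutions are $0$ and $\pi$, and $A\pm1$ is invertible. For the others, $y=\phi-\pi$ is a pendulum oscillation in $x$ starting at $\pm a$, with $0<a<\pi$. Its half-period $\tau(a)$ increases from $\pi$ to $\infty$, with $\tau'>0$. The condition $n\tau(a)=L$ therefore gives two solutions for each $n=1,\dots,N$. A kernel element would be a multiple of $\partial_ay$, whose slope at the right end is $\pm n\tau'(a)\sin a\ne0$.

Part (a) follows because the error of linearization is at most $Cr\|\psi-P\|_V$. Part (b) is clear for large $\|\psi_x\|$. Otherwise, a bounded sequence with residuals tending to zero has a subsequence converging in $H$ to a solution. ∎

We call $\Omega>0$ *nonresonant* if $\Omega^2$ is not an eigenvalue of any $A+\cos\phi_i$. This removes a discrete set containing the $\omega_n$. It is assumed after Theorem 1, and it is no restriction when $\rho_\omega=0$.

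Phases are identified modulo $2\pi$. The JFD is *periodic* if every solution converges to one of finitely many solutions of period $2\pi/\Omega$. It is *chaotic* if the Poincaré map over this period has a compact invariant set of positive topological entropy. The two exclude each other by the variational principle, since in the first case every invariant measure sits on fixed points.

## RESULTS AND DISCUSSION

We begin with a junction switched on from $\varphi=\varphi_t=0$ at $t=0$, where explicit numbers can be given.

**Theorem 1.** Let $\beta\ge10$, and let $z$ solve this initial value problem with $\sin\varphi$ replaced by $\varphi$. If $\sup|z|\le0.59\,\beta^{-3/8}$, then $\varphi$ converges uniformly to a solution of period $2\pi/\Omega$. In particular, this holds for $L=70$, $\beta=10$, $\Omega=0.1$, $\rho_b=\rho_c=0$ and all $\rho_\omega\le0.11$.

*Proof.* After even reflection at the ends, $\varphi=z+\mathcal G*(\varphi-\sin\varphi)$. The Green function $\mathcal G$ is supported in $|x|\le t$ and has Fourier transform $e^{-\alpha t/2}\sin(t\sqrt{k^2+m^2})/\sqrt{k^2+m^2}$, where $m^2=1-\alpha^2/4$. The Cauchy–Schwarz inequality and Plancherel's theorem give $\int|\mathcal G|dx\le\sqrt{t/m}\,e^{-\alpha t/2}$. Hence $\iint|\mathcal G|\le\Gamma=2.53\,\beta^{3/4}$.

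For $M=0.885\,\beta^{-3/8}$ we have $\sup|z|+\Gamma M^3/6\le M$ and $\Gamma M^2/2<1$, so the equation is a contraction on $|\varphi|\le M$. On the whole time axis, with the periodic part of $z$, it gives a periodic solution $P$. The number $\limsup_{t\to\infty}\sup_x|\varphi-P|$ is at most $\Gamma M^2/2$ times itself, so it vanishes.

In the example, put $a_n=1+k_n^2$. Per unit forcing, mode $n$ of $z$ has steady amplitude at most $(0.99a_n)^{-1}$. Its transient starts with displacement at most $\alpha\Omega(0.99a_n)^{-2}$ and speed at most $\Omega(0.99a_n)^{-1}$. As its energy decreases, the transient stays below $0.107a_n^{-3/2}$. Summing over odd $n$,

$$\tfrac4L\sum a_n^{-1}=\tanh\tfrac L2,\qquad \tfrac4L\sum a_n^{-3/2}\le\tfrac4L+\tfrac2\pi<0.7.$$

Including $n=0$, we get $\sup|z|\le(2/0.99+0.107\times1.7)\rho_\omega<0.244<0.59\times10^{-3/8}$. ∎

The chaos reported in [15] for these parameters at $\rho_\omega=0.09$ is therefore not a property of Eqs. (1) and (2) started from rest. It may reflect the circuit implementation or other initial data.

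We next allow arbitrary initial data. At fixed damping, sufficiently weak forcing is known to preserve gradient-like dynamics [16]. What is needed here is the dependence on $\beta$.

**Theorem 2.** There is $c_0(L,\Omega)>0$ such that, if $\beta\ge1$, $|\rho_b|+|\rho_c|\le c_0$ and

$$|\gamma|+\rho_\omega\le c_0\,\beta^{-1/2}, \tag{5}$$

then the JFD is periodic, with exactly $2N+2$ periodic states.

*Proof.* Put $\mu=|\gamma|+\rho_\omega$ and $\psi=\varphi-\rho_\omega x\sin\Omega t$. Then

$$\psi_{tt}+\alpha\psi_t+W'(\psi)=f(t,\psi),\qquad W=\tfrac12\|\psi_x\|^2-\overline{\cos\psi}-\langle g,\psi\rangle,$$

where both $\|f\|$ and the Lipschitz constant of $f$ on $H$ are at most $C\mu$. For small $g$, each $\phi_i$ continues to a critical point $\hat\phi_i$ of $W$, and the spectrum of $A+\cos\hat\phi_i$ stays away from $0$ and $\Omega^2$.

Up to $O(\mu^2)$, the force $f(t,\hat\phi_i)$ contains only the frequencies $0$ and $\pm\Omega$. The linear response to this part is $O(\mu)$, uniformly in $\alpha$. The bounded response to any other bounded force is at most $C/\alpha$ times that force, as one sees mode by mode. Since $\mu/\alpha\le c_0$, a contraction gives periodic solutions with $(P_i,\partial_tP_i)=(\hat\phi_i,0)+O(\mu)$ in $V\times H$.

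Let $P$ be either $P_i$ or $\hat\phi_i$, and set $v=\psi-P$ and $G=W'(\psi)-W'(P)$. Then $v_{tt}+\alpha v_t+G=h$, where $\|h\|\le C\mu\|v\|$ in the first case and $\|h\|\le C\mu$ in the second. From $G_t=(A+\cos\psi)v_t+(\cos\psi-\cos P)P_t$ we obtain

$$\tfrac{d}{dt}(G,v_t)_*\le-\tfrac12\|G\|_*^2+3\|v_t\|^2+\|G\|_*\|h\|+C\|P_t\|\,\|v\|_V\|v_t\|. \tag{6}$$

Following Haraux and Jendoubi [17], we add this cross term to the energy:

$$\mathcal H_P=W(\hat\phi_i)+\tfrac12\|v_t\|^2+W(\psi)-W(P)-\langle W'(P),v\rangle+\tfrac\alpha6(G,v_t)_*.$$

Without the cross term, its derivative is $-\alpha\|v_t\|^2+(h,v_t)+(\sin\psi-\sin P-v\cos P,P_t)$. Therefore

$$\dot{\mathcal H}_P\le-\tfrac\alpha{12}\big(\|v_t\|^2+\|G\|_*^2\big)+\|h\|\big(\|v_t\|+\|G\|_*\big)+C\|P_t\|\big(\|v\|_V^2+\|v_t\|^2\big).$$

For $P=P_i$ and $\|\psi-\phi_i\|\le2r$, Lemma 1(a) gives $\dot{\mathcal H}_{P_i}\le-c\alpha(\|v\|_V^2+\|v_t\|^2)$. For $P=\hat\phi_i$ the functional does not depend on $i$, and we call it $\mathcal H$. Outside the balls of radius $r$, Lemma 1(b) gives $\dot{\mathcal H}\le-c\alpha K^2$, where $K=1+\|\psi_x\|+\|\psi_t\|$.

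Let $\chi_i$ be a smooth cutoff in $\|\psi-\phi_i\|$, equal to 1 below $r$ and to 0 above $2r$. Including the $2\pi$ translates in the sum, put

$$\Lambda=\mathcal H+\sum_i\chi_i(\mathcal H_{P_i}-\mathcal H).$$

In the shell where $\chi_i$ varies, $|\dot\chi_i|\le CK$, $|\mathcal H_{P_i}-\mathcal H|\le C\mu K$ and $\|v\|_V+\|v_t\|\ge cK$. The extra term $C\mu K^2$ is absorbed by Eq. (5). Hence $\dot\Lambda\le-c\alpha\Delta^2$, where $\Delta(t)$ is the distance in $V\times H$ to the nearest of the periodic states.

As $\Lambda$ is bounded below, $\int^\infty\Delta^2dt<\infty$. Lipschitz dependence gives $\Delta(t)^2\le C\int_{t-1}^t\Delta^2\to0$. The periodic states are separated, so the solution converges to one of them. ∎

The main result shows that chaos does occur on the same scale.

**Theorem 3.** Let $L/\pi$ be transcendental, as it is for $L=70$ and every rational $L$. Fix $0<\delta\le\frac12$. There are $\eta,\kappa>0$ such that, if $\beta^{-1/2}+|\rho_b|+|\rho_c|+\rho_\omega\le\eta\beta^{-1/4}$, the JFD is chaotic in each of the regions

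$$\delta R\le|\gamma|-\frac4{\pi\sqrt\beta}\le\frac R\delta,\qquad 0\le\rho_\omega\le\kappa R, \tag{7}$$

$$\left|\,|\gamma|-\frac4{\pi\sqrt\beta}-R\,\right|\le(1-\delta)\,\rho_\omega\operatorname{sech}\frac{\pi\Omega}2. \tag{8}$$

The entropy per unit time is at least $c\beta^{-1/2}$.

Region (7) includes $\rho_\omega=0$. There, each phase slip leaves the junction ringing, and the ringing replaces the rf drive for later slips. This is related to Shilnikov's saddle-focus mechanism [18], studied for a perturbed Schrödinger equation in [19], and to energy-exchange maps for kink collisions [20]. Here infinitely many modes ring with the same weak damping. Region (8) is the pendulum criterion [2,3], shifted by the radiation term $R$.

We use Lin's method [21], which first allows jumps and then removes them. Fix $0<\Theta_1<\Theta_2$. Choose slip times $t_j$, $j\in\mathbb Z$, whose gaps $T_j=t_j-t_{j-1}$ satisfy $\Theta_1\le\alpha T_j\le\Theta_2$, and put

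$$Q(t)=\sum_j\big[2\arcsin\tanh(t-t_j)+\pi\operatorname{sgn}j\big].$$

**Lemma 2.** Consider Eq. (3) with any $g\in V'$ and fixed $d\in V'$ of zero mean. For small $\nu$ there is a continuous function $\varphi$, with $(\varphi,\varphi_t)=(Q,Q')+O(\epsilon)$ in $V\times H$, that solves Eq. (3) between the $t_j$. At $t_j$, its velocity jumps by a spatial constant $J_j$. This constant depends continuously on the slip times in the product topology, and uniformly in $j$,

$$\frac{J_j}\pi=\frac{4\alpha}\pi-\gamma-\hat\rho\sin\Omega t_j+\sum_{n>N}R_n\big(1+2\operatorname{Re}\zeta_{n,j}\big)+O(\nu\epsilon^2+\epsilon\rho_\omega), \tag{9}$$

where

$$\zeta_{n,j}=\sum_{l\ge0}w_{n,j}w_{n,j-1}\cdots w_{n,j-l},\qquad w_{n,j}=\sigma_ne^{(i\omega_n-\alpha/2)T_j},\qquad \sigma_n=\frac{i\omega_n-1}{i\omega_n+1}.$$

*Proof. Step 1: equation for the correction.* Cut the time axis at the midpoints between slips into cells $I_j\ni t_j$. On $I_j$ write

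$$s=t-t_j,\quad \theta=\tanh s,\quad q=2\pi j+2\arcsin\theta,\quad p=q'=2\operatorname{sech}s,\quad U=1+\cos q=2\operatorname{sech}^2s.$$

Then $Q-q$ and its first two derivatives are $O(\varrho)$, where $\varrho=e^{-c/\alpha}$. Decreasing $c$ absorbs any power of $\alpha$.

Let $z$ be the periodic solution of Eq. (3) with $\sin\varphi$ replaced by $-\varphi$. Its static part has $z^{\rm dc}_0=-\gamma$ and $z^{\rm dc}_n=g_n/(k_n^2-1)$. The rest is $O(\rho_\omega)$ by nonresonance. Write $\varphi=Q+y$ and $y=z+u$, and let $\Pi$ project onto the modes $n\le N$. Put $D=\partial_t$ on these modes and $D=\partial_t+\alpha/2$ on the others. Equation (3) becomes

$$\mathcal Lu:=(D^2+A-1+U)u=-Uz-\alpha p+\mathcal R(u), \tag{10}$$

$$\mathcal R=-\mathcal N(y)-\alpha\Pi u_t+\tfrac{\alpha^2}4(1-\Pi)u+O(\varrho),\qquad \mathcal N(y)=\sin(q+y)-\sin q-y\cos q.$$

The $O(\varrho)$ term also has Lipschitz constant $O(\varrho)$. We impose $\bar u(t_j)=0$ and allow only $\bar u_t$ to jump at $t_j$. The norms are

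$$\|u\|_X=\sup_t\big(\|u\|_V+\|u_t\|\big),\qquad \|f\|_Y=\sup_t\Big(\|\Pi f\|+\frac{\|(1-\Pi)f\|}{\alpha+p}\Big).$$

*Step 2: a uniform inverse.* We show that $\mathcal Lu=f$ has a unique bounded solution, with $\|u\|_X\le C\|f\|_Y$.

The mode $n=0$ solves a Dirichlet problem on each $[t_{j-1},t_j]$. With $a=e^{-2|s|}$, the function $h=1-a$ vanishes at the ends, has a concave corner at the midpoint, and satisfies

$$-h''+(1-U)h=1+3a-\frac{8a(1-a)}{(1+a)^2}\ge\max(3a,1-5a)\ge\tfrac38.$$

Testing with the first Dirichlet eigenfunction shows that the operator is positive. The maximum principle then gives $|u_0|\le\frac83\sup|f_0|$. The equation bounds $u_0''$, and hence $u_0'$.

For $n\ge1$ we use the Darboux factorization of the reflectionless potential $U$ [22]. For the two roots of $\lambda^2=1-k_n^2$, set

$$b_\lambda=(\theta+\lambda)(Du_n+\theta u_n)-k_n^2u_n.$$

This change of variables is invertible, and $|b_\lambda|+|b_{-\lambda}|$ is comparable to $k_n(|u_n'|+k_n|u_n|)$ uniformly in $n$. Since $\theta'=1-\theta^2=U/2$, differentiation gives

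$$Db_\lambda=\lambda b_\lambda+(\theta+\lambda)f_n. \tag{11}$$

At $\theta=\pm1$ one has $b_\lambda=(\lambda\pm1)(Du_n+\lambda u_n)$. Continuity of $u_n$ and $u_n'$ between cells thus means that $b_\lambda$ is multiplied by $(\lambda-1)/(\lambda+1)$, up to a linear term of size $O(\varrho)(|b_\lambda|+|b_{-\lambda}|)$. Omit this term for the moment.

For $n\le N$, $\lambda$ is real and nonzero. Integrate Eq. (11) forward if $\lambda<0$ and backward if $\lambda>0$. The decay across a cell outweighs the fixed multiplier, so $|b_\lambda|\le C\sup|f_n|$.

For $n>N$, $\lambda=\pm i\omega_n$. The multiplier has modulus one and $|\theta+\lambda|\le k_n$, so

$$|b_\lambda(t)|\le k_n\int_{-\infty}^te^{-\alpha(t-t')/2}|f_n(t')|\,dt'.$$

Since $\alpha T_j\ge\Theta_1$, we have $\int_{-\infty}^te^{-\alpha(t-t')/2}(\alpha+p)\,dt'\le C$. Minkowski's inequality now gives the required bound. The omitted $O(\varrho)$ terms are restored by a Neumann series.

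*Step 3: the nonlinear problem.* For $\sup|y|\le C\epsilon$, the bound $|\sin q|\le p$ gives $|\mathcal N|\le C(p\epsilon^2+\epsilon^3)$ and $|\mathcal N'|\le C(p\epsilon+\epsilon^2)$. On a ball of radius $C\epsilon$ in $X$, the map $\mathcal R:X\to Y$ therefore has size $O(\nu\epsilon)$ and Lipschitz constant $O(\nu)$. Also $\|Uz+\alpha p\|_Y\le C\epsilon$. So Eq. (10) has a unique solution in such a ball, and

$$\|y-y^1\|_X\le C(\nu\epsilon+\rho_\omega),\qquad y^1=z^{\rm dc}+u^1,\qquad \mathcal Lu^1=-Uz^{\rm dc}-\alpha p.$$

Suppose a sequence of choices of slip times converges for each $j$. By the Arzelà–Ascoli theorem, the solutions converge locally uniformly along subsequences. Each limit solves the limiting problem in the same ball, so uniqueness identifies it. Since $\bar\varphi_{tt}$ is bounded between slips, the jumps converge as well.

*Step 4: the jump.* Between slips,

$$\bar y''+(U-1)\bar y=\gamma+\rho_\omega\sin\Omega t-\alpha p-\alpha\bar y'-\overline{\mathcal N}+O(\varrho).$$

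Multiply by $p$ and integrate over $I_j\setminus\{t_j\}$. We use $p''+(U-1)p=0$, $p(0)=2$, $p\sin q=-U'$, $\int p^2=8$ and $\int p\cos\Omega s\,ds=2\pi\operatorname{sech}(\pi\Omega/2)$. The result is

$$-2J_j=2\pi\gamma+2\pi\hat\rho\sin\Omega t_j-8\alpha-\alpha\int_{I_j}p\,(y_0^1)'-\tfrac12\sum_n\int_{I_j}U'(y_n^1)^2+O(\nu\epsilon^2+\epsilon\rho_\omega). \tag{12}$$

We now drop the superscript 1.

For $n\le N$, the forcing is even in $s$ on $|s|\le\Theta_1/(2\alpha)$. There the odd part of $y_n$ solves the homogeneous equation and vanishes at $s=0$. It is a multiple of $\sinh s+s\operatorname{sech}s$ if $n=0$, and of $\tanh s\cosh\lambda s-\lambda\sinh\lambda s$ otherwise. Both functions grow exponentially, so the multiple is $O(\varrho)$. By parity, these modes contribute $O(\varrho)$ to the integrals in Eq. (12).

For $n>N$, put $E_n=\frac12[(Du_n)^2+\omega_n^2u_n^2+Uy_n^2]$. From $D^2u_n=-\omega_n^2u_n-Uy_n$ we get

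$$E_n'+\alpha E_n=\tfrac12U'y_n^2+\tfrac\alpha2Uy_nz_n^{\rm dc}.$$

Write $b_{i\omega_n}=e^{(i\omega_n-\alpha/2)s}a_n(s)$, and let $a^-_{n,j}$ and $a^+_{n,j}$ be the values of $a_n$ at the left and right ends of $I_j$. At those ends $e^{\alpha s}E_n=|a_n|^2/(2k_n^2)$, with errors summing to $O(\varrho)$. Multiplying by $e^{\alpha s}$ and integrating gives

$$\tfrac12\sum_{n>N}\int_{I_j}U'y_n^2=\sum_{n>N}\frac{|a^+_{n,j}|^2-|a^-_{n,j}|^2}{2k_n^2}+O(\alpha\epsilon^2). \tag{13}$$

Equation (11) and the matching rule give $a^+_{n,j}=a^-_{n,j}+\xi_n$ and $a^-_{n,j}=w_{n,j}a^+_{n,j-1}$. The errors are $O(\alpha\epsilon)$ in the norm $(\sum|a_n|^2/k_n^2)^{1/2}$, and

$$\xi_n=-\frac{g_n}{\omega_n^2}\int_{\mathbb R}e^{-i\omega_ns}(\theta+i\omega_n)U\,ds=-\frac{i\pi g_n}{\sinh(\pi\omega_n/2)}.$$

Here we used $\theta U=-U'/2$ and $\int e^{-i\omega s}U\,ds=2\pi\omega/\sinh(\pi\omega/2)$.

Since $|w_{n,j}|\le e^{-\Theta_1/2}$, the bounded solution of this recursion is $a^-_{n,j}=\xi_n\zeta_{n,j}$, with an error of the same order. The sum in Eq. (13) is then $2\pi\sum R_n(1+2\operatorname{Re}\zeta_{n,j})+O(\alpha\epsilon^2)$. Substitution in Eq. (12) gives Eq. (9). ∎

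*Proof of Theorem 3.* Reversing the signs of $\varphi,\rho_b,\rho_c$ and shifting time by $\pi/\Omega$ preserves the problem, so take $\gamma\ge0$. Small $\eta$ makes $\nu$ small. For every binary sequence $(m_j)$, we will make all jumps vanish with $T_j$ in one of two separated ranges, selected by $m_j$.

*Region (7).* Write $\gamma-4\alpha/\pi=SR$, with $\delta\le S\le1/\delta$. Since $\alpha\le\gamma\le C\sqrt R$, we have $\epsilon^2\le CR$. Define $w$ and $\Theta$ by

$$\frac{1+w}{1-w}=S+i,\qquad |w|=e^{-\Theta/2}.$$

Then $\Theta$ ranges over a compact subset of $(0,\infty)$, which we enclose strictly between $\Theta_1$ and $\Theta_2$. If every $w_{n,j}$ equalled $w$, then $1+2\operatorname{Re}\zeta_{n,j}=S$, and the dc terms in Eq. (9) would cancel.

To approach this situation, we first show that the $\omega_n$ are rationally independent. Suppose a finite integer combination $\sum l_n\omega_n$ vanishes. The product of $\sum\pm l_n\sqrt{n^2X-1}$ over all signs is an integer polynomial in $X$. It vanishes at the transcendental number $\pi^2/L^2$, hence identically. By analyticity one factor vanishes for all $X>n_1^{-2}$, where $n_1$ is the least index with $l_n\ne0$. But the derivative of that factor is unbounded as $X\downarrow n_1^{-2}$, a contradiction.

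Fix a small $\tau_*\le1$. Since $R_n/R\le Ce^{-cn}$, there is $n_0$, independent of the currents, with $\sum_{n>n_0}R_n/R\le\tau_*^2$. By Kronecker's theorem, the flow with frequencies $\omega_{N+1},\dots,\omega_{n_0}$ is minimal on its torus. So there is $\ell$, independent of $w$, such that every interval of length $\ell$ contains a $T$ with

$$\big|\sigma_ne^{i\omega_nT}-w/|w|\big|\le\tau_*^2,\qquad N<n\le n_0.$$

Choose two such times $T^{(0)},T^{(1)}$, at least 4 apart, in $[\Theta/\alpha,\ \Theta/\alpha+2\ell+4]$. Put $t_0=0$ and $T_j=T^{(m_j)}+\tau_j$, with $|\tau_j|\le\tau_*$. Take $\kappa$, $\nu$ and $\alpha\ell$ below $\tau_*^2$. For $n\le n_0$,

$$\zeta_{n,j}=\sum_{l\ge0}w^{l+1}e^{i\omega_n(\tau_j+\dots+\tau_{j-l})}+O(\tau_*^2).$$

Expanding the exponentials in Eq. (9) gives

$$\frac{J_j}{\pi R}=(\mathcal K\tau)_j+\mathcal E_j(\tau),\qquad (\mathcal K\tau)_j=-2\tilde\omega\sum_{l\ge0}\operatorname{Im}\Big(\frac{w^{l+1}}{1-w}\Big)\tau_{j-l}.$$

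Here $\tilde\omega=\sum R_n\omega_n/R\ge\omega_{N+1}$, and $|\mathcal E_j|\le C\tau_*^2$ with $C$ independent of $\tau_*$.

Let $(Z\tau)_j=\tau_{j-1}$, and let $w^*$ be the complex conjugate of $w$. Summing the geometric series and using $2\operatorname{Im}w=|1-w|^2$, we find

$$\mathcal K=-\tilde\omega\,(1-|w|^2Z)(1-wZ)^{-1}(1-w^*Z)^{-1}.$$

Since $|w|<1$, the inverse $\mathcal K^{-1}$ is convolution with a summable real sequence, of norm at most $C$. For small $\tau_*$, the map $\tau\mapsto-\mathcal K^{-1}\mathcal E(\tau)$ sends the cube $[-\tau_*,\tau_*]^{\mathbb Z}$ into itself and is continuous in the product topology. The Schauder–Tychonoff theorem gives a fixed point, at which all $J_j=0$.

*Region (8).* We may assume $\kappa\le\frac12$. If $\rho_\omega\le\kappa R$, the parameters lie in region (7). Otherwise $R\le C\rho_\omega$. Equation (8) also gives $\alpha\le\gamma+\rho_\omega$, so $\epsilon^2\le C\rho_\omega$.

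Put $\Omega t_j=2\pi M_j+\tau_j$, with $|\tau_j|\le\pi/2$ and $M_0=0$. Let $M_j-M_{j-1}$ take one of two integer values according to $m_j$. Choose these values a fixed distance apart, so that the two ranges of $T_j$ are separated by at least 2 and $\Theta_1\le\alpha T_j\le2\Theta_1$. Equation (9) reads

$$\frac{J_j}{\pi\hat\rho}=\mathcal E_j(\tau)-\sin\tau_j,\qquad |\mathcal E_j|\le1-\delta+Ce^{-\Theta_1/2}+C(\Theta_1)\nu.$$

Take $\Theta_1$ large and then $\nu$ small, so that $|\mathcal E_j|\le1$. The map $\tau_j\mapsto\arcsin\mathcal E_j(\tau)$ has a fixed point by the same theorem, and again all jumps vanish.

*Entropy.* We now have an exact solution for each binary sequence. In each, $\varphi-\bar\varphi$ is a fixed periodic response plus a damped Duhamel integral of $\sin\varphi-\overline{\sin\varphi}$. This source is bounded in $H^1$, so the integral and its velocity are bounded in $H^2\times H^1$. The Poincaré sections of these solutions therefore have a compact invariant closure.

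Take two sequences that differ at some $1\le j\le n$. Their gaps there differ by at least 2, so there is a first $0\le i\le n$ with $|t_i-t_i'|\ge1$. This difference is bounded independently of $\alpha$. At time $t_i\le Cn/\alpha$, the two mean voltages $\bar\varphi_t$ differ by at least $2-2\operatorname{sech}1-C\epsilon>\frac12$. By Lipschitz dependence, the orbits are also uniformly separated at the nearest Poincaré section. We obtain $2^n$ separated orbits in time $Cn/\alpha$, so the entropy per unit time is at least $c\alpha$. ∎

The last construction, with $\Omega t_j=2\pi M_j+\tau_j$, does not use transcendence. It also applies to the equation

$$u_{tt}=v^2u_{xx}+\sin u+\varepsilon(-\alpha_0u_t+\gamma_0\cos x+a\sin\Omega t),\qquad \tfrac12<v<1,$$

for which the existence of chaos is left open in Section 6 of [11]. Its even $2\pi$-periodic solutions obey Eq. (3) with $\varphi=u+\pi$, $L=\pi/v$ and $\gamma=d=R=0$. For nonresonant $\Omega$ it is therefore chaotic for small $\varepsilon>0$ whenever $a\operatorname{sech}(\pi\Omega/2)>4\alpha_0/\pi>0$.

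For short junctions, the lower edge of region (7) is asymptotically the true boundary of chaos.

**Theorem 4.** Let $L\le2.4$ and $\rho_\omega=0$, and fix $0<\delta<1$. If $\epsilon$ is small enough and $|\gamma|\le(1-\delta)\,4/(\pi\sqrt\beta)$, every solution converges to one of two static states.

*Proof.* Take $\gamma\ge0$ and write $\varphi=\vartheta+\psi$, with $\vartheta=\bar\varphi$. Then

$$\ddot\vartheta+\alpha\dot\vartheta+\sin\vartheta=\gamma+h,\qquad |h|\le\tfrac12\|\psi\|^2.$$

Define an odd $2\pi$-periodic function by $\chi(2\arcsin\tanh s)=2s\operatorname{sech}s$. It satisfies $\chi'=1-s\tanh s\le1$, $\chi\sin\vartheta\ge0$ and $|\chi|\le\sqrt2$. Put

$$B(\vartheta)=2\int_0^\vartheta\sqrt{(1-\chi'(y))\,\chi(y)\sin y}\,dy,\qquad\text{so that}\quad B(\pi)=8\int_0^\infty s\tanh s\operatorname{sech}^2s\,ds=4.$$

Fix a small $\eta>0$. Smooth $\chi$ near $\pm\pi$, keeping its symmetry, the three inequalities and $B(\pi)\ge4-\eta$. Let

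$$F=B(\vartheta)+\chi(\vartheta)\dot\vartheta+\alpha\int_0^\vartheta\chi+(\psi,\psi_t)+\tfrac\alpha2\|\psi\|^2.$$

Using $B'\dot\vartheta\le(1-\chi')\dot\vartheta^2+\chi\sin\vartheta$ and $|(\psi,\sin\varphi)|\le\|\psi\|^2$, we get

$$\dot F\le\|\varphi_t\|^2-\|\psi_x\|^2+(1+2^{-1/2})\|\psi\|^2+\langle g,\psi\rangle+\sqrt2\gamma\le\|\varphi_t\|^2+C\epsilon.$$

The last step is Poincaré's inequality, since $\pi^2/L^2>1+2^{-1/2}$.

Put $I(t)=\int_0^t\|\varphi_t\|^2$ and $G=A\varphi+\sin\varphi-\gamma-g$, and let $O(1)$ mean bounded in $t$. The states $0$ and $\pi$ continue to static solutions of the biased problem. With $P$ one of these, Eq. (6) has no forcing terms and gives $\int_0^t\|G\|_*^2\le6I+O(1)$.

Let $\Phi$ have slope 0 within $\eta$ of $B(\pi)\mathbb Z$ and slope 1 elsewhere. Where $\Phi'(F)\ne0$, the state is at distance at least $c_\eta$ from all points $(m\pi,0)$. There Lemma 1 gives $\|\varphi_t\|^2+\|G\|_*^2\ge c_\eta$ for small $\epsilon$. Integrating the derivative of $\Phi(F)$ therefore yields

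$$(4-3\eta)\,\vartheta/\pi\le(1+C_\eta\epsilon)I+O(1).$$

The energy balance is $\alpha I=\gamma\vartheta+O(1)$. Together these give

$$I\le\frac{4(1-\delta)(1+C_\eta\epsilon)}{4-3\eta}\,I+O(1).$$

The factor is below 1 if $\eta$ and then $\epsilon$ are small. So $I$ and $\int\|G\|_*^2$ are bounded. By Lemma 1, the squared distance to the static states is integrable in time, and convergence follows as in Theorem 2. ∎

These results give the low-loss parameter map for every $L$ with $L/\pi$ transcendental. In the rest condition $\rho_b=\rho_c=0$, let $\rho_{th}$ be the infimum of the chaotic rf amplitudes. Theorems 2 and 3 give, as $\beta\to\infty$,

$$c_0\le\sqrt\beta\,\rho_{th}\le\frac4\pi\cosh\frac{\pi\Omega}2+o(1). \tag{14}$$

With no rf drive and $\rho_c=o(\beta^{-1/4})$, we have $R=o(\beta^{-1/2})$ whenever $\gamma=O(\beta^{-1/2})$. By the intermediate value theorem, varying $\rho_b$ then reaches region (7) for either sign of $\gamma$. The infimum $\gamma_{th}$ of the chaotic values of $|\gamma|$ obeys

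$$c_0\le\sqrt\beta\,\gamma_{th}\le\frac4\pi+o(1),\qquad\text{and}\qquad \sqrt\beta\,\gamma_{th}\to\frac4\pi\quad\text{if }L\le2.4. \tag{15}$$

The value $4/(\pi\sqrt\beta)$ is the classical retrapping current of a small junction [1]. In terms of the bias current, the two chaotic windows lie at

$$\rho_b=-(1+2/L)\rho_c\pm\frac{4+o(1)}{\pi\sqrt\beta}.$$

For $\rho_c>0$ both are displaced toward reverse (negative) bias, in qualitative agreement with the wider periodic region found on that side in [15].

The results have three limits. The chaotic sets are not shown to attract, and they can coexist with the periodic response of Theorem 1. The constants $c_0$, $\eta$ and $\kappa$ are not evaluated, so we do not claim that Theorem 3 covers the values of $\beta$ simulated in [15]. Finally, the sharp constant remains open in Eq. (14), and in Eq. (15) for $L>2.4$.

## CONCLUSIONS

We have proved that the sine-Gordon model of a low-loss JFD has chaotic states under dc bias alone and under rf drive alone, and have located them by the explicit inequalities (7) and (8). When the net bias and the rf amplitude are both small on the scale $\beta^{-1/2}$, every initial state leads to periodic operation. This fixes the loss exponent of the chaos threshold for all but countably many lengths, including $L=70$. For short junctions the dc threshold is asymptotically $4/(\pi\sqrt\beta)$.

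## REFERENCES

[1] R. L. Kautz, Rep. Prog. Phys. 59, 935 (1996).

[2] F. M. A. Salam and S. S. Sastry, IEEE Trans. Circuits Syst. 32, 784 (1985).

[3] M. Bartuccelli, P. L. Christiansen, N. F. Pedersen and M. P. Soerensen, Phys. Rev. B 33, 4686 (1986).

[4] M. J. Capiński, S. Llavayol and A. Passeggi, arXiv:2611.29608.

[5] P. Holmes and J. Marsden, Arch. Ration. Mech. Anal. 76, 135 (1981).

[6] M. Berti and C. Carminati, Nonlinear Anal. 48, 481 (2002).

[7] Y. C. Li, arXiv:nlin/0304051.

[8] M. P. Soerensen, N. Arley, P. L. Christiansen, R. D. Parmentier and O. Skovgaard, Phys. Rev. Lett. 51, 1919 (1983).

[9] R. D. Parmentier, arXiv:patt-sol/9303003.

[10] M. Henderson, M. Levi and F. Odeh, Int. J. Bifurcation Chaos 1, 27 (1991).

[11] Z. C. Feng and Y. C. Li, arXiv:0907.2912.

[12] M. Levi, Phys. Rev. A 37, 927 (1988).

[13] M. Qian, W. Qin, G. Wang and S. Zhu, J. Nonlinear Sci. 10, 417 (2000).

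[14] F. Raissi and J. E. Nordman, Appl. Phys. Lett. 65, 1838 (1994).

[15] H. Mehrara, A. Erfanian and F. Raissi, arXiv:1710.04060.

[16] A. N. Carvalho and J. A. Langa, J. Differential Equations 246, 2646 (2009).

[17] A. Haraux and M. A. Jendoubi, Calc. Var. Partial Differential Equations 9, 95 (1999).

[18] L. P. Shilnikov, Sov. Math. Dokl. 6, 163 (1965).

[19] Y. Li, J. Nonlinear Sci. 9, 363 (1999).

[20] R. H. Goodman and R. Haberman, Phys. Rev. Lett. 98, 104103 (2007).

[21] X.-B. Lin, Proc. Roy. Soc. Edinburgh A 116, 295 (1990).

[22] M. M. Crum, Quart. J. Math. 6, 121 (1955).
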